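# Finite Size Crossover in an Exactly Solvable Ring with Defects of Arbitrary Strength

Claude

*Autonomous unpublished manuscript*

*Abstract.* – We study the half filled Heisenberg-XXZ ring of $M$ sites with a finite density of integrable defects. We prove a formula for the finite size correction to the energy which, unlike the known one, is uniform in the defect strength $\nu$. It is the sum of a conformal term and a sine-Gordon Casimir energy. For $\Delta<1/\sqrt2$ it locates the breakdown of the known formula, where the correction passes through a minimum of order $M^{-3}\ln^2M$. For repulsive interaction we also prove that the underlying Bethe state is the ground state at zero flux, obtain its stiffness for all $\nu$, and show that very strong defects screen a finite flux.

PACS: 71.27.+a, 75.10.Jm, 73.23.Ra

*Introduction.* – The persistent current of a ring is a finite size effect, and it can rarely be calculated when both interaction and impurities are present. Schmitteckert, Schwab and Eckern [1] constructed an integrable example: spinless fermions with interaction $\Delta=\cos2\eta$ (attractive for $\Delta>0$) and $r=xM$ defects, half of strength $\nu$ and half of strength $-\nu$. For half filling and flux $\phi$, their Wiener-Hopf calculation gave

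$$E(\phi)-Me_\infty\simeq-\frac{\pi v}{6}\,\frac{c_0(\phi)}{S},\qquad S=M(1-x+x\cosh\beta),\qquad c_0=1-\frac{3\phi^2}{4\pi\eta}.\tag{1}$$

Here $e_\infty$ is the bulk energy per site, $\gamma=\pi-2\eta$, $v=\pi\sin\gamma/\gamma$ and $\beta=\pi\nu/\gamma$.

Equation (1) requires $M\to\infty$ at fixed $\nu$. It vanishes for $\nu\to\infty$, whereas the numerical results of [1] pass through a dip and return to the order $1/M$. In addition, the hopping amplitudes are complex, so the usual Perron-Frobenius argument does not identify the ground state.

Later work explained the absence of backscattering and extracted the stiffness from (1) [2], and treated the thermodynamics and transport of random defects [3,4]. For the homogeneous chain, the asymptotics of the Bethe roots is known rigorously [5,6]. To our knowledge, the crossover has remained undetermined.

In this article we derive it, with an error estimate that is uniform in $\nu$. We use the nonlinear integral equation of Klümper, Batchelor and Pearce [7] and of Destri and de Vega [8]. The sine-Gordon scaling function is due to the latter, and the coexistence of massive and massless modes for alternating inhomogeneities was found by Reshetikhin and Saleur [9]. The new steps are a positivity property which controls the equation for all $M$ and $\nu$, the resulting uniform asymptotics, and the identification of the ground state.

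*The model.* – Let ${\cal R}(u)$ act as $\sin(\gamma-u)$ on two parallel spins, and as $\begin{pmatrix}\sin u&\sin\gamma\\ \sin\gamma&\sin u\end{pmatrix}$ on two antiparallel spins. With $u=\gamma/2-i\lambda$ and ${\cal L}_n={\cal R}_{0n}(u-i\nu_n)$, the transfer matrix and the Hamiltonian of [1] are

$$T(\lambda)={\rm Tr}_0\,e^{i\phi\sigma_0^z/2}{\cal L}_1\cdots{\cal L}_M,\qquad {\cal H}=-\sin\gamma\;\partial_u\ln\frac{T}{\prod_n\sin(\gamma-u+i\nu_n)}\bigg|_{u=0}-\frac{M\Delta}2 .\tag{2}$$

The $\nu_n$ are real and no two defects are adjacent, so ${\cal H}$ is a sum of Hermitian two- and three-site terms. We assume that the $\nu_n$ are *paired*: every value, including zero, occurs an even number of times. For the ring of Eq. (1), this means that $M_0=M-r$ and $M_1=r/2$ are even.

For $N=M/2$ roots, put $Q(\lambda)=\prod_j\sinh(\lambda-\lambda_j)$ and $\Pi(\lambda)=\prod_n\sinh(\lambda+\nu_n)$. The algebraic Bethe ansatz [10] gives the eigenvalue $t$ of $T$ through

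$$t(\lambda)Q(\lambda)=e^{i\phi/2}\Pi(\lambda-\tfrac{i\gamma}2)Q(\lambda+i\gamma)+e^{-i\phi/2}\Pi(\lambda+\tfrac{i\gamma}2)Q(\lambda-i\gamma).\tag{3}$$

Let $p=2\arctan(\cot\frac\gamma2\tanh\lambda)$, $\vartheta=2\arctan(\cot\gamma\tanh\lambda)$ and $P(\lambda)=\sum_np(\lambda+\nu_n)$. The state behind Eq. (1) is the *real solution* $\lambda_1<\dots<\lambda_N$ of

$$Z(\lambda_j)=2\pi I_j,\qquad I_j=j-\tfrac{N+1}2,\qquad Z(\lambda)=P(\lambda)+\phi-\sum_k\vartheta(\lambda-\lambda_k).\tag{4}$$

Its energy is

$$E(\phi)=-\sin\gamma\sum_jp'(\lambda_j)-M\Delta/2 .\tag{5}$$

We show below that this solution exists, is unique and gives an eigenstate, provided

$$|\phi|\le\pi,\qquad|\phi|<4\eta.\tag{6}$$

For $\Delta<0$ this is a full period. We write $E_0(\phi)$ for the lowest level at half filling.

*No interaction.* – The origin of the crossover is easily seen for $\Delta=0$. Shifting the contour in Eq. (21) below by $i\pi/2$ gives

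$$E-Me_\infty=-\frac1\pi\int\frac{\cosh\theta}{\sinh^2\theta}\ln|1+e^{i\phi}Y|^2\,d\theta,\qquad Y=\tanh^{M_0}\tfrac\theta2\,\Big[\tanh\tfrac{\theta-\beta}2\tanh\tfrac{\theta+\beta}2\Big]^{M_1}.\tag{7}$$

The regions $|\theta|\gtrsim\ln S$ produce Eq. (1). However, $Y$ also has two maxima between its zeros, of height about $e^{-\mu}$ for large $\beta$, where

$$\mu=4\sqrt{M_0M_1}\;e^{-\beta/2}.\tag{8}$$

These maxima lie closer to the origin and carry a much larger weight. They can therefore dominate even when $e^{-\mu}$ is very small.

*Finite interaction.* – Let $\xi=2\eta/\gamma$ and $\omega=\pi\phi/4\eta$. In the variable $\theta=\pi\lambda/\gamma$, the kernel $K=(2\pi)^{-1}d\vartheta/d\theta$ and its resolvent $G$ have the Fourier transforms

$$\hat K(k)=\frac{\sinh[\pi(\xi-1)k/2]}{\sinh[\pi(\xi+1)k/2]},\qquad \hat G=\frac{\hat K}{1+\hat K}=\frac{\sinh[\pi(\xi-1)k/2]}{2\sinh(\pi\xi k/2)\cosh(\pi k/2)} .\tag{9}$$

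We denote by $\{z\}$ the reduction of $z$ modulo $2\pi$ to $(-\pi,\pi]$. The sine-Gordon equation and scaling function of [8] then read

$$z(s)=\mu\sinh s+\omega+(G*\{z\})(s),\qquad c(\mu,\phi)=\frac{3\mu}{\pi^2}\lim_{\epsilon\downarrow0}\int\{z\}\sinh s\;e^{-\epsilon s^2}ds .\tag{10}$$

For $\Delta>0$ we require $z$ to be increasing. Our results are the following.

**(A)** *Fix $-1<\Delta<1$, a flux in the range (6), and $0<\kappa<2\sin[\frac\pi2\min(1,\xi)]$. Equation (10) has exactly one solution for every $\mu>0$. For $M\to\infty$ with $x$ bounded away from zero, and uniformly in $0\le\nu<\infty$,*

$$E(\phi)-Me_\infty=-\frac{\pi v}6\left[\frac{c_0(\phi)}S+\frac{c(\mu,\phi)}{M_0}\right]+o\!\left(\frac1S+\frac{w(\mu)}M\right),\tag{11}$$

*where $w(\mu)=(1+\mu)^{1/2}e^{-\mu}+e^{-\kappa\mu}$. The function $c$ is continuous in $\mu$ and, with the Bessel function $K_1$,*

$$c\to c_0(\phi)\quad(\mu\to0),\qquad c=\frac{12}{\pi^2}\,\mu K_1(\mu)\cos\omega+o(e^{-\kappa\mu})\quad(\mu\to\infty).\tag{12}$$

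**(B)** *Let $-1<\Delta\le0$, and let the paired $\nu_n$ and the size $M$ be arbitrary. No eigenvalue of ${\cal H}$, at any flux or particle number, lies below $E(0)$. At $\phi=0$ the real solution is the only half filled ground state.*

**(C)** *For $-1<\Delta<0$ and in the setting of (A), the stiffness of the ground state is, uniformly in $\nu$,*

$$\frac M2E_0''(0)=\frac{v}{8\eta}\,\frac MS-\frac{\pi v}{12(1-x)}\,\partial_\phi^2c(\mu,0)+o\!\left(\frac MS+w(\mu)\right).\tag{13}$$

Equation (11) contains both orders of limits. At fixed $\nu$ it reduces to (1), and for $\mu\to0$ it gives the correction of a clean ring of $M_0$ sites. The first term of (13) is the stiffness of [2].

For $\Delta<1/\sqrt2$ we may take $\kappa>1$. Along any sequence with $\mu\to\infty$, using $S/M_0\simeq4r^2/\mu^2$ for large $\beta$, we then find

$$E(0)-Me_\infty=-\frac{\pi v}{6S}\left[1+\frac{48r^2}{\pi^2}\frac{K_1(\mu)}{\mu}\right](1+o(1)).\tag{14}$$

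Along such sequences, Eq. (1) is thus correct at $\phi=0$ if and only if $\mu-2\ln M+\frac32\ln\ln M\to+\infty$. The required system size is of the order $\beta e^{\beta/2}$. The magnitude of (14) is smallest at

$$\nu_c=\frac{2\gamma}\pi\ln\frac{\sqrt{2x(1-x)}\,M}{\ln M}+o(1),\qquad |E(0)-Me_\infty|\simeq\frac{\pi v}{6x^2(1-x)}\frac{\ln^2M}{M^3}.\tag{15}$$

For $M=10^3$, $x=0.2$ and $\Delta=0.2$, these expressions give $\nu_c\approx5$, and $\mu=1$ at $\nu\approx8$. The dip reported in [1] for these parameters, close to half filling, extends from about 4 to 8.

*The real solution.* – As in [11], Eqs. (4) are the stationarity conditions of

$$\sum_j\int_0^{\lambda_j}(P+\phi-2\pi I_j)\,d\lambda-\sum_{j<k}\int_0^{\lambda_j-\lambda_k}\vartheta\,d\lambda .$$

Sorting the $\lambda_j$ does not increase this function. For sorted arguments it equals, up to a bounded term,

$$\sum_j\big[4\eta(N|\lambda_j|-2I_j\lambda_j)+\phi\lambda_j\big]\ \ge\ (4\eta-|\phi|)\sum_j|\lambda_j| .$$

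Hence a sorted minimizer exists. Its entries are distinct because the $I_j$ are.

For any real solution, define $m(\lambda)=\#\{j:\lambda_j<\lambda\}-N/2$ and $q=Z-2\pi m$. The function $q$ jumps from $\pi$ to $-\pi$ at each root and tends to $\phi$ at $\pm\infty$. The central estimate is

$$|q|\le\pi,\qquad Z'(\lambda_j)>0.\tag{16}$$

For $\gamma\ge\pi/2$ it is immediate, since $Z'>0$ everywhere.

Let $\gamma<\pi/2$. For real $\lambda$, the phases of $\Pi(\lambda\mp i\gamma/2)$ and $Q(\lambda+i\gamma)$ are $(-1)^Ne^{\pm iP/2}$ and $i^Ne^{-i\sum_k\vartheta(\lambda-\lambda_k)/2}$. Equation (3) becomes

$$t(\lambda)=2\cos(q/2)\,\big|\Pi(\lambda-\tfrac{i\gamma}2)Q(\lambda+i\gamma)/Q(\lambda)\big| ,\tag{17}$$

so it suffices to prove $t>0$ on the real axis. We use the partial fraction decomposition that underlies the second solution of Baxter's equation [12]. The function

$$F(\lambda)=\frac{\Pi(\lambda)}{Q(\lambda+i\gamma/2)\,Q(\lambda-i\gamma/2)}$$

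is $i\pi$-periodic and has positive limits at $\pm\infty$. Pairing gives $F\ge0$ on the real axis. By (4) and the phases just given, its residue at $\lambda_j+i\gamma/2$ is

$$\frac{\Pi(\lambda_j+i\gamma/2)}{Q(\lambda_j+i\gamma)Q'(\lambda_j)}=ie^{i\phi/2}\rho_j,\qquad\rho_j>0 .$$

Therefore $F(\lambda)=h(\lambda,\gamma/2)$ for real $\lambda$, where $F_0$ is a real constant and

$$h(\lambda,y)=F_0+2\,{\rm Im}\Big[e^{-i\phi/2}\sum_j\rho_j\coth(\lambda+iy-\lambda_j)\Big].$$

This function is bounded and harmonic for $\gamma/2\le y\le\pi/2$. At $y=\pi/2$ it is monotonic between the limits $F(\pm\infty)$, hence positive. The maximum principle gives $h(\lambda,\gamma)\ge0$.

Dividing (3) by $Q(\lambda)|Q(\lambda+i\gamma)|^2$, and using $e^{-i\phi}=2\cos(\phi/2)e^{-i\phi/2}-1$, we obtain

$$\frac{t(\lambda)}{|Q(\lambda+i\gamma)|^2}=2\,{\rm Re}\big[e^{i\phi/2}F(\lambda-\tfrac{i\gamma}2)\big]=2\cos\tfrac\phi2\;h(\lambda,\gamma)+\sum_j\rho_j\vartheta'(\lambda-\lambda_j)>0 .\tag{18}$$

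This proves (16).

Uniqueness follows for $\gamma\ge\pi/2$ from strict convexity. For $\gamma<\pi/2$, the differences between two solutions obey $\delta Z=-\vartheta'*\delta m$, while $\delta Z\,\delta m\ge0$ by (16). Since $\vartheta'$ has a positive Fourier transform, integration gives $\delta m=0$.

In both cases the Jacobian $Z'(\lambda_j)\delta_{jk}+\vartheta'(\lambda_j-\lambda_k)$ is positive definite, so the roots depend smoothly on the parameters. For distinct real roots, the scalar product of the Bethe vector with its dual is a nonzero multiple of the Jacobian determinant [10]. The Bethe vector therefore does not vanish.

*The ground state.* – To prove (B) we use reflection positivity, in the form in which a state is regarded as a matrix [13].

For imaginary $u$, ${\cal R}(u)$ is a multiple of a unitary matrix. By the Yang-Baxter equation, a permutation of the $\nu_n$ is therefore a unitary transformation of $T$, and we may arrange $\nu_{M+1-n}=\nu_n$. The entries of ${\cal L}_n$, labelled by $a,b=\pm1$, satisfy ${\cal L}_{ab}(\lambda)^\dagger={\cal L}_{-a,-b}(\bar\lambda)$. Hence $T(\lambda)^\dagger=T(\bar\lambda)$, and the $T(\lambda)$ have a common eigenbasis.

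Let ${\cal M}={\cal L}_1\cdots{\cal L}_N$. Transposition in the auxiliary space, combined with a flip of the local spin, turns ${\cal L}_n(\lambda)$ into the complex conjugate of ${\cal L}_n(\bar\lambda)$. We flip all spins in the second half of the ring and regard a state as a $2^N\times2^N$ matrix $X$. Then

$$T(\lambda)X=\sum_{a,b}e^{ia\phi/2}\,{\cal M}_{ab}(\lambda)\,X\,{\cal M}_{ab}(\bar\lambda)^\dagger .\tag{19}$$

For $\phi=0$ and real $\lambda$, this map is completely positive.

The ${\cal M}_{ab}(\lambda)$ with $0\le\lambda\le1$ generate all matrices. Indeed, their algebra contains ${\cal M}_{ab}(\lambda)$ for all complex $\lambda$ and is closed under adjoints. At $u=i\nu_1$, ${\cal L}_1$ is proportional to the permutation, and the ${\cal M}_{ab}$ are proportional to one fixed unitary times the matrix units of site 1. The products ${\cal M}_{ab}^\dagger{\cal M}_{a'b'}$ thus span the operators on that site. We can then remove ${\cal L}_1$ and repeat the argument.

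The map $\int_0^1T(\lambda)d\lambda$ at $\phi=0$ is consequently irreducible. For such a map, the spectral radius is a simple eigenvalue with a positive definite eigenvector $X_0$ [14]. This is a common eigenvector of all $T(\lambda)$, with eigenvalue $t_0(\lambda)$. It is half filled because its diagonal is nonzero.

If all $\nu_n=0$, then $X_0$ is the dominant eigenvector of the nonnegative matrix $T(0)$. It is then the ground state of the clean ring, which is the real solution [11]. When the $\nu_n$ are switched on, the Bethe eigenvalue varies continuously and the largest eigenvalue stays simple. Thus $X_0$ is the real solution for all paired $\nu_n$. So far $\Delta$ was arbitrary.

Now let $\gamma\le\pi/2$ and $0\le y=2\,{\rm Im}\,\lambda<\gamma$. Let $\check{\cal R}$ be ${\cal R}(y)$ multiplied by the permutation. Its eigenvalues $\sin(\gamma-y)$ and $\sin\gamma\pm\sin y$ are positive, and

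$$\check{\cal R}\,[{\cal M}(\lambda)\otimes{\cal M}(\bar\lambda)]=[{\cal M}(\bar\lambda)\otimes{\cal M}(\lambda)]\,\check{\cal R}.$$

Let $A_k$ be the sixteen entries of $\check{\cal R}^{1/2}[{\cal M}(\lambda)\otimes{\cal M}(\bar\lambda)]\check{\cal R}^{-1/2}$. Since $\check{\cal R}$ is real symmetric and commutes with the twist, Eq. (19) gives

$$T(\lambda)T(\bar\lambda)X=\sum_ke^{i\chi_k}A_kXA_k^\dagger,\qquad\chi_k\in\{0,\pm\phi\}.$$

The matrices $B_k=X_0^{-1/2}A_kX_0^{1/2}$ satisfy $\sum_kB_kB_k^\dagger=|t_0(\lambda)|^2$. By the Cauchy-Schwarz inequality, the map $X\mapsto\sum_ke^{i\chi_k}B_kXB_k^\dagger$ has norm at most $|t_0(\lambda)|^2$. Every eigenvalue, at any flux and particle number, therefore obeys

$$|t(\lambda)|\le|t_0(\lambda)|,\qquad0\le{\rm Re}\,u\le\gamma .\tag{20}$$

At $u=0$, $T$ is a fixed multiple of a unitary operator, so (20) is an equality there. The energy relative to $E(0)$ is then $-\sin\gamma\,\partial_u\ln|t/t_0|\ge0$.

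If this derivative vanishes, Hopf's boundary lemma shows that $t/t_0$ is constant. At half filling and $\phi=0$ we have $T/\Pi\to2$ for $\lambda\to\infty$. Hence $t=t_0$, and the state is $X_0$. This proves (B).

*Finite size corrections.* – We turn to (A), and use the variable $\theta$. Constants $C$ do not depend on $M$ or $\nu$. Equation (4) reads $Z=P+\phi-2\pi K*m$. We insert $2\pi m=Z-q$ here and in (5), and use $(1+K)^{-1}=1-G$ and $(1-G)*p'=1/\cosh\theta$. The result is

$$Z=Z_0+\omega+f,\qquad f=G*q,\qquad E-Me_\infty=\frac v{2\pi}\int g\,q\,d\theta,\qquad g=\frac{\sinh\theta}{\cosh^2\theta}.\tag{21}$$

Here $Z_0=\sum_n\arctan\sinh(\theta+\pi\nu_n/\gamma)$, and $Z_0'/2\pi M$ is the root density that defines $e_\infty$ in [1].

Choose $0<\delta<\frac\pi2\min(1,\xi)$ with $2\sin\delta>\kappa$. By (9), $G$ and $G'$ are analytic and decay exponentially in $|{\rm Im}\,\theta|\le2\delta$. The same holds for $|{\rm Re}\,\theta|\ge4$, $|{\rm Im}\,\theta|\le\pi$. To see this, shift the Fourier contour slightly off the real axis and bend its two halves by $45^\circ$; all poles of $\hat G$ are imaginary.

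By (16), $f$ and its derivatives are uniformly bounded in $|{\rm Im}\,\theta|\le\delta$. Since ${\rm Im}\arctan\sinh(\theta+iy)={\rm artanh}(\sin y/\cosh\theta)$, we have

$${\rm Im}\,Z(\theta+iy)\ge Z_0'(\theta)\sin y-Cy,\qquad0\le y\le\delta .$$

For a large constant $A$, the function $\ell=\ln[1+(-1)^Ne^{iZ}]$ is therefore analytic above the intervals on which $Z_0'\ge A$, and its boundary value satisfies $2\,{\rm Im}\,\ell=q$. For large $M$ there are at most three such intervals.

We shorten each interval to the nearest zeros of $q$ and replace it by the other three sides of a rectangle of height $\delta$. On the rest of the real axis we set $\ell=iq/2$. Call the resulting contour $\Gamma$. For $\psi$ analytic and decaying in the strip, Cauchy's theorem gives

$$\int\psi\,q\,d\theta=\langle\psi\rangle\equiv\frac1i\int_\Gamma\psi\,\ell\,d\theta-\frac1i\int_{\bar\Gamma}\psi\,\overline{\ell(\bar\theta)}\,d\theta,\qquad|\ell|\le Ce^{-Z_0'({\rm Re}\,\theta)\sin\delta}\ \text{ on }\Gamma .\tag{22}$$

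The same construction applies to any solution of (10), and shows that $c=3\mu\langle\sinh s\rangle/\pi^2$.

We split $\langle g\rangle$ into two outer parts, $|{\rm Re}\,\theta|>\beta$, and two inner parts. The reflection $\theta\to-\theta$ reverses $\phi$, so we need only consider ${\rm Re}\,\theta>0$. With $\theta_*=\ln(4M_0/\mu)$,

$$Z_0'\ge Se^{-\theta}\quad(\theta\ge\beta),\qquad Z_0'\ge M_0e^{-\theta}+M_1e^{\theta-\beta}=\tfrac\mu2\cosh(\theta-\theta_*)\quad(0\le\theta\le\beta).\tag{23}$$

To prove uniformity, it suffices to find in every sequence $(M,r,\nu)$ a subsequence along which (11) holds. Put $\theta=\theta_M+s$, and suppose that $Z_0+N\pi$ tends to a nonconstant $z_0(s)$ modulo $2\pi$. By Montel's theorem and dominated convergence, a subsequence of $Z+N\pi$ tends, modulo $2\pi$, to a solution of

$$z=z_0+\omega+G*q,\qquad q=\{z\}.\tag{24}$$

The integer $(z-q)/2\pi$ is nondecreasing, as a limit of shifts of $m$. The bounds (22) and (23) let us pass to the limit in $\langle g\rangle$. In each case below, $z_0$ follows from $\arctan\sinh\theta=\pi/2-2e^{-\theta}+O(e^{-3\theta})$ and the evenness of $M_0$ and $M_1$.

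(i) *The outer part.* For $\theta_M=\ln S$ we have $z_0=-2e^{-s}$ and $Sg\to2e^{-s}$. Since $z$ is bounded for $s>0$, the integer $(z-q)/2\pi$ reaches a final value $m_\infty$. Applying $1+K$ to (24) gives $q(\infty)=\phi-8\eta m_\infty$.

We claim that $|q(\infty)|\le\min(\pi,4\eta)$. For $\gamma\le\pi/2$ this is (16). For $\gamma>\pi/2$ every term of $Z$ is increasing. The term of a single root changes by $|\vartheta(\infty)|=\pi-4\eta$ between that root and a distant point. Starting from the nearest root on either side, we get $|q|\le4\eta+o(1)$ far from all roots. If there is no root to the right, we use $q\le\phi$ instead. The claim and (6) force $m_\infty=0$.

We now use the dilogarithm identity [7,8]. Along $\Gamma$, the form $2\,{\rm Im}(\ell\,dz)$ is the differential of $2\,{\rm Re\,Li}_2(-e^{iz})$. This function vanishes at the left end and equals $q^2/2-\pi^2/6$ on the real axis. Cutting the integral at $s=\Lambda\to\infty$, we get $\langle z'\rangle=\phi^2/2-\pi^2/6$.

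In the double integral $\langle G'*q\rangle$, the region with both variables to the left of $\Lambda$ cancels, because $G'$ is odd. The remainder tends to $\phi^2\hat G(0)/2$. With $1-\hat G(0)=\pi/4\eta$, we find

$$\langle2e^{-s}\rangle=\frac{\pi\phi^2}{8\eta}-\frac{\pi^2}6=-\frac{\pi^2}6\,c_0(\phi).\tag{25}$$

The two outer parts thus give the first term of (11), with an error $o(1/S)$.

(ii) *The inner part for bounded $\mu$.* If $\mu\to0$, we take $\theta_M=\ln M_0$. Then $z_0=-2e^{-s}$ and $M_0g\to2e^{-s}$, and the argument of (i) gives a total of $-\pi vc_0/6M_0+o(1/M)$.

If $\mu\to\mu_0>0$, we take $\theta_M=\theta_*$. Then $z_0=\mu_0\sinh s$ and $M_0g\to\mu_0e^{-s}/2$. In particular, (10) has a solution, which is increasing for $\Delta>0$.

To prove uniqueness, let $z$ and $\tilde z$ be two solutions, with $m=(z-\{z\})/2\pi$ and likewise $\tilde m$. By (22), $z-\tilde z$ decays exponentially. Since $z'=\mu\cosh s+O(1)$, the bounded function $m-\tilde m$ is integrable. We have $z-\tilde z=-2\pi K*(m-\tilde m)$ and $(z-\tilde z)(m-\tilde m)\ge0$. For $\gamma\le\pi/2$ this implies $z=\tilde z$, as before.

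For $\gamma>\pi/2$, the kernel $K$ is negative, decays faster than $e^{-|s|}$, and has $\hat K(\pm i)=-1$. Applying $1+K$ to (10) gives $z=\phi-2\pi K*m$. Define $s_j$ by $z(s_j)=(2j+1)\pi$, and likewise $\tilde s_j$, so that $\tilde s_j-s_j\to0$ for $|j|\to\infty$. If the solutions differ, we may assume that $\tau=\max_j(\tilde s_j-s_j)>0$. Then $\tilde m(s+\tau)\ge m(s)$, strictly on some interval, and so $\tilde z(s+\tau)>z(s)$ everywhere. This is false at the maximizing $s_j$.

By uniqueness, the two inner parts add up to

$$\frac{v\mu_0}{4\pi M_0}\langle e^{-s}-e^{s}\rangle=-\frac{\pi v}{6M_0}\,c(\mu_0,\phi),$$

with an error $o(1/M)$. These limits hold along every sequence with $\mu\to\mu_0\ge0$. A diagonal argument then shows that $c$ is continuous and tends to $c_0$ for $\mu\to0$.

(iii) *The inner part for $\mu\to\infty$.* By (22) and (23), both the inner parts and $c/M_0$ are $O(\mu M^{-1}e^{-(\mu/2)\sin\delta})$. Since $1/S\ge\mu^2/2M^3$, they are $o(1/S)$ if $\mu\sin\delta\ge5\ln M$.

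Otherwise $\mu=O(\ln M)$. We put $\theta=\theta_*+s$ and consider the window $|{\rm Re}\,s|\le\frac12\ln M$, $|{\rm Im}\,s|\le\pi/2$. On the rest of the inner contour, $\ell=O(e^{-\mu\sqrt M/C})$ is negligible. Within the window,

$$Z_0+N\pi=\mu\sinh s+O(\mu^3M^{-1/2})\pmod{2\pi},\qquad M_0\,g=\tfrac\mu2e^{-s}(1+o(1)).$$

Write $f=f_{\rm in}+f_{\rm out}$, according to the parts of the contour in (22). On $\Gamma$ we have $f_{\rm in}=O(e^{-\mu\sin\delta})$. By the properties of $G$, $f_{\rm out}$ is analytic and $o(1)$ in the entire window. Hence, on ${\rm Im}\,s=\delta$,

$$\ell=(-1)^Ne^{i(Z_0+\omega+f_{\rm out})}+O\big(e^{-\mu(1+\cosh{\rm Re}\,s)\sin\delta}\big).$$

The remainder contributes $o(e^{-\kappa\mu}/M)$. In the first term we move the contour to ${\rm Im}\,s=\pi/2$, where it equals $e^{i\omega-\mu\cosh{\rm Re}\,s}(1+o(1))$. The vertical sides are negligible. The two inner parts therefore give

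$$-\frac{2v}{\pi M_0}\,\mu K_1(\mu)\,[\cos\omega+o(1)]+o(e^{-\kappa\mu}/M).$$

The same calculation for (10), where the source is exactly $\mu\sinh s$ and $f_{\rm out}$ is absent, yields (12). This completes the proof of (A).

*Phase sensitivity.* – Let $\Delta<0$. By (B), $E_0(\phi)=E(\phi)$ near $\phi=0$. To prove (C), we must show that (11) may be differentiated twice. We do so by continuing it to a disc of complex $\phi$ whose radius is independent of $M$ and $\nu$.

At $\phi=0$ we have $h=F_0$ on the line $y=\pi/2$. Comparison with a linear function of $y$ gives $h(\lambda,\gamma)\ge F_0\gamma/(\pi-\gamma)$. Moreover, $\sum_k\rho_k\vartheta'(\lambda-\lambda_k)=F_0-h(\lambda,\gamma)$, and (17) and (18) give $\rho_kZ'(\lambda_k)=F_0+h(\lambda_k,\gamma)$. Together these imply

$$\sum_k\frac{\vartheta'(\lambda-\lambda_k)}{Z'(\lambda_k)}\le1-\frac{2\gamma}\pi .\tag{26}$$

In particular, $Z'(\lambda_k)\ge\vartheta'(0)$. With (21), it follows that $|Z''|\le CZ'(\lambda_k)$ near $\lambda_k$.

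Keep $Z$ and $\lambda_k$ at zero flux. Let $\zeta$ be analytic in $|{\rm Im}\,\lambda|<\epsilon_1$ with $|\zeta|\le\epsilon_2$, where $\epsilon_2\ll\epsilon_1\ll1$ depend only on $\gamma$. The equation $Z+\zeta=2\pi I_k$ has one solution $\lambda_k[\zeta]$ near $\lambda_k$. Its variation is $-\delta\zeta/Z'(\lambda_k)$, up to a factor arbitrarily close to one. By (26), the map

$$\zeta\mapsto\phi-\sum_k\big[\vartheta(\lambda-\lambda_k[\zeta])-\vartheta(\lambda-\lambda_k)\big]$$

is a contraction in the supremum norm, with constant at most $1-\gamma/\pi$. For $|\phi|<\gamma\epsilon_2/\pi$ its fixed point continues the real solution analytically. By (26) again, $|\zeta|\le C|\phi|$ throughout $|{\rm Im}\,\theta|\le\delta$.

In (22) we keep the zero-flux contour, and use $\ln[1+(-1)^Ne^{\pm i(Z+\zeta)}]$ on its upper and lower parts. These logarithms remain bounded for small $|\phi|$, because the rectangles start at zeros of $q$. On the real parts, $\int\psi q$ changes by

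$$\int\psi\,\zeta\,d\theta+2\pi\sum_k\int_{\theta_k(0)}^{\theta_k(\phi)}\psi\,d\theta ,$$

where the total displacement of the roots per unit length is bounded, by (26). Thus (21), (22) and their bounds extend to a fixed disc.

The estimates above, applied to the upper and lower contours separately, give $|E-Me_\infty|\le C(1/S+w/M)$ in this disc. Letting $M\to\infty$ at fixed $\mu$, Vitali's theorem shows that $c(\mu,\phi)$ is analytic there and bounded by $Cw(\mu)$. The error in (11), divided by $1/S+w/M$, is therefore bounded and analytic, and tends to zero for real $\phi$. By Vitali's theorem its derivatives tend to zero as well. This proves (C).

At finite flux, the real solution need not remain the ground state. Additional cusps at large $\nu$, which reduce the phase sensitivity, were noticed in [1]. We now show that the reduction can be complete.

For $\nu\to\infty$, the normalized ${\cal L}$ matrix of a defect tends to $\exp[\pm i\eta(\sigma_0^z\sigma_n^z-1)]$, and ${\cal H}$ differs from its limit by $O(Me^{-\nu})$ in norm. The limit is a clean ring of $M_0$ sites with flux $\phi+4\eta(S^z_+-S^z_-)$, where $S^z_\pm$ are the conserved total spins of the two kinds of defects. Half filling allows $S^z_+=-S^z_-=k$ for all integers $|k|\le r/4$.

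Let $d(\phi)$ be the smallest distance of the numbers $\phi+8\eta k$ from $2\pi\mathbb Z$. We spread this residual flux evenly over the bonds and use the real zero-flux ground state as a trial state [15]. This costs at most $M_0[1-\cos(d/M_0)]$. Applying (B) to the ring with defects and to the clean ring, we obtain

$$0\le E_0(\phi)-E_0(0)\le\frac{d(\phi)^2}{2M_0}+CMe^{-\nu}.\tag{27}$$

For irrational $\eta/\pi$, $d(\phi)\to0$ uniformly as $r\to\infty$. If also $M^2e^{-\nu}\to0$, then $M[E_0(\phi)-E_0(0)]\to0$ for every flux. In the same limit, (11) gives $M[E(\phi)-E(0)]\to v\phi^2/[8\eta(1-x)]$. The stiffness thus recovers for strong defects, whereas the phase sensitivity of the lowest level does not.

*Conclusions.* – We have obtained the finite size correction of the half filled ring for all defect strengths. The two limits $M\to\infty$ and $\nu\to\infty$ are joined by a function of the single variable $\mu\propto Me^{-\pi\nu/2\gamma}$. For $\Delta<1/\sqrt2$ the formula of [1] fails already at $\mu\simeq2\ln M$, well before the correction returns to the order $1/M$.

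For repulsive interaction, the zero-flux energy and the stiffness are proved to be those of the ground state. For attractive interaction, Eq. (11) is proved for the same Bethe state as in [1] and for $|\phi|<4\eta$, but we have not shown that this state has the lowest energy. For $\Delta\ge1/\sqrt2$, our error term is too large to locate the threshold sharply. Other fillings and unpaired defects remain open.
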